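\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,proof}
\usepackage{natbib,hyperref}

\newcommand{\Par}{\mathbin{\bindnasrepma}}
\newcommand{\With}{\mathbin{\binampersand}}
\newcommand{\BS}{\mathbin{\backslash}}
\newcommand{\SL}{\mathbin{/}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\Z}{\mathbf{0}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\AX}{\mathrm{ax}}
\newcommand{\CUT}{\mathrm{cut}}
\newcommand{\WEAK}{\mathrm{weak}}
\newcommand{\NCONTR}{\mathrm{ncontr}}
\newcommand{\EXC}{\mathrm{ex}}
\newcommand{\SLC}{\mathrm{SLC}_\Sigma}
\newcommand{\SMALC}{\mathrm{SMALC}_\Sigma}
\newcommand{\SCLL}{\mathrm{SCLL}_\Sigma}
\newcommand{\tr}[1]{\widehat{#1}}
\newcommand{\ntr}[1]{\widehat{#1}^{\bot}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

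\begin{document}

\title{A Short Proof of Cut Elimination for Non-Commutative
Linear Logic with Subexponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanovich, Kuznetsov, Nigam, and Scedrov proved cut elimination for cyclic
linear logic with subexponentials by eliminating cut jointly with a non-local
mix rule. We prove their theorem, for all signatures and all connectives, in
about a page. One lemma replaces a formula with a sequence of formulae in a
single cut-free derivation. Applied twice, in the manner of Curry and Belnap,
it reduces an arbitrary cut to four principal cases. No mix rule, no measure on
pairs of derivations, and no list of cut permutations is needed. We also
shorten the proofs that the Lambek calculus with subexponentials embeds
conservatively into this logic and that non-local contraction makes both
systems undecidable.
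\end{abstract}

\section{Introduction}\label{S:intro}

In the linear logic of \citet{Girard}, a formula may be copied or discarded
only when it is marked with an exponential. The rules do not determine the
exponential uniquely, so one calculus can contain many of them, each with its
own structural rules \citep{DJS}. Following \citet{NigamMiller}, these
connectives are called subexponentials. In non-commutative systems, such as the
calculus of \citet{Lambek} and the cyclic linear logic of \citet{Yetter}, a
subexponential can also give permission to move a formula.

The proof theory of such systems was developed by \citet{KKNS}. Their main
theorem says that cyclic linear logic with subexponentials, $\SCLL$, admits cut
elimination, contraction being taken in its non-local form. Their embedding,
undecidability, and complexity results are all derived with its help. Its proof
is a nested induction for two rules, cut and mix, with eighteen cases and
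subcases.

Most of those cases express one fact: a rule does not depend on the formulae in
its context. We prove this fact once, in a form that does not mention cut. The
paper contains the following:
\begin{enumerate}
\item A proof of cut elimination for $\SCLL$ from one replacement lemma and an
induction on the cut formula. The same proof shows exactly which structural
rules of a natural shape are compatible with cut elimination.
\item A proof of the embedding theorem for the Lambek calculus with
subexponentials, in which one Boolean valuation takes the place of a counting
invariant.
\item A proof of undecidability for the Lambek calculus with non-local
contraction that uses neither cut elimination nor the unit constant.
\end{enumerate}
The cut elimination, embedding, and undecidability theorems themselves are due
to \citet{KKNS}. The ideas we borrow for the proofs are credited after each
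statement. The only result used without proof is the Markov--Post theorem, in
item~3.

Sections~\ref{S:Lambek} and~\ref{S:cyclic} recall the two calculi.
Section~\ref{S:cut}, which needs only the definitions of a signature and of
$\SCLL$, proves the main theorem. The embedding is treated in
Section~\ref{S:embed}, other structural rules in Section~\ref{S:struct}, and
undecidability in Section~\ref{S:undec}. Section~\ref{S:concl} concludes.

\section{The Lambek Calculus with Additives and Subexponentials}
\label{S:Lambek}

A \emph{subexponential signature}
$\Sigma=\langle\Ic,\preceq,\Wc,\Cc,\Ec\rangle$ consists of a preordered set
$\langle\Ic,\preceq\rangle$ of labels and three upward closed subsets of it.
These list the labels that permit weakening, contraction, and exchange,
respectively. \citet{KKNS} also take $\Ic$ finite and
$\Wc\cap\Cc\subseteq\Ec$; we shall use neither assumption.

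Formulae of $\SMALC$ are generated from variables and $\U$ by $\cdot$, $\BS$,
$\SL$, $\wedge$, $\vee$, and ${!}^s$ ($s\in\Ic$). Capital Greek letters other
than $\Sigma$ denote finite, possibly empty, sequences of formulae. The axioms
are $A\to A$, and the logical rules are these ($i=1$ or $2$):
\begin{gather*}
\infer[(\cdot\to)]{\Gamma_1,A\cdot B,\Gamma_2\to C}{\Gamma_1,A,B,\Gamma_2\to C}
\qquad
\infer[(\to\cdot)]{\Gamma_1,\Gamma_2\to A\cdot B}{\Gamma_1\to A & \Gamma_2\to B}
\displaybreak[0]\\[1ex]
{\infer[(\BS\to)]{\Gamma_1,\Pi,A\BS B,\Gamma_2\to C}
 {\Pi\to A & \Gamma_1,B,\Gamma_2\to C}}
\qquad
\infer[(\to\BS)]{\Pi\to A\BS B}{A,\Pi\to B}
\displaybreak[0]\\[1ex]
{\infer[(\SL\to)]{\Gamma_1,B\SL A,\Pi,\Gamma_2\to C}
 {\Pi\to A & \Gamma_1,B,\Gamma_2\to C}}
\qquad
\infer[(\to\SL)]{\Pi\to B\SL A}{\Pi,A\to B}
\displaybreak[0]\\[1ex]
\infer[(\wedge\to)]{\Gamma_1,A_1\wedge A_2,\Gamma_2\to C}
 {\Gamma_1,A_i,\Gamma_2\to C}
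\qquad
{\infer[(\to\wedge)]{\Pi\to A_1\wedge A_2}{\Pi\to A_1 & \Pi\to A_2}}
\displaybreak[0]\\[1ex]
{\infer[(\vee\to)]{\Gamma_1,A_1\vee A_2,\Gamma_2\to C}
 {\Gamma_1,A_1,\Gamma_2\to C & \Gamma_1,A_2,\Gamma_2\to C}}
\qquad
\infer[(\to\vee)]{\Pi\to A_1\vee A_2}{\Pi\to A_i}
\displaybreak[0]\\[1ex]
\infer[(\U\to)]{\Gamma_1,\U,\Gamma_2\to C}{\Gamma_1,\Gamma_2\to C}
\qquad
\infer[(\to\U)]{\to\U}{}
\qquad
\infer[({!}\to)]{\Gamma_1,{!}^sA,\Gamma_2\to C}{\Gamma_1,A,\Gamma_2\to C}
\displaybreak[0]\\[1ex]
\infer[(\to{!}),\ \text{all } s_j\succeq s.]
 {{!}^{s_1}A_1,\ldots,{!}^{s_n}A_n\to{!}^sB}
 {{!}^{s_1}A_1,\ldots,{!}^{s_n}A_n\to B}
\end{gather*}
The structural rules act on the antecedent. Read from premise to conclusion,
$(\WEAK)$ inserts ${!}^sA$ anywhere, for $s\in\Wc$; $(\NCONTR)$ deletes either
one of two occurrences of ${!}^sA$, adjacent or not, for $s\in\Cc$; and
$(\EXC)$ moves an occurrence of ${!}^sA$ to any position, for $s\in\Ec$.

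Names of calculi refer to their cut-free versions. In $\SMALC+(\CUT)$ one may
also infer $\Gamma_1,\Pi,\Gamma_2\to C$ from $\Pi\to A$ and
$\Gamma_1,A,\Gamma_2\to C$. Omitting $\wedge$ and $\vee$ from $\SMALC$ gives
$\SLC^{\U}$, and omitting $\U$ as well gives $\SLC$.

\section{Cyclic Linear Logic with Subexponentials}\label{S:cyclic}

Formulae of $\SCLL$ are generated from atoms $p,\bar p$ and constants
$\U,\bot,\Z,\top$ by $\otimes$, $\Par$, $\oplus$, $\With$, ${!}^s$, and ${?}^s$
($s\in\Ic$). Negation $A\mapsto A^\bot$ is the involution that swaps the two
rows of the following table:
\[
\begin{array}{l|cccccc}
\text{negative} & \bar p & \bot & \top & E\Par F & E\With F & {?}^sE\\[.5ex]
\text{positive} & p & \U & \Z & F^\bot\otimes E^\bot & E^\bot\oplus F^\bot &
{!}^sE^\bot
\end{array}
\]
A sequent $\vdash\Gamma$ is read up to rotation: $\vdash\Gamma,\Delta$ and
$\vdash\Delta,\Gamma$ are the same sequent. (It does no harm to allow the empty
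sequent, which no cut-free rule has as its conclusion.) An \emph{$s$-block} is
a sequence ${?}^{s_1}C_1,\ldots,{?}^{s_n}C_n$ with $n\ge0$ and all
$s_j\succeq s$.

The axioms $(\AX)$ are $\vdash A,A^\bot$, for arbitrary $A$. The
\emph{logical} rules are
\[
\infer[(\otimes)]{\vdash\Gamma,A\otimes B,\Delta}
 {\vdash\Gamma,A & \vdash B,\Delta}
\qquad
\infer[(\Par)]{\vdash A\Par B,\Gamma}{\vdash A,B,\Gamma}
\qquad
\infer[(\U)]{\vdash\U}{}
\qquad
\infer[(\bot)]{\vdash\bot,\Gamma}{\vdash\Gamma}
\]
\[
\infer[(\With)]{\vdash A_1\With A_2,\Gamma}
 {\vdash A_1,\Gamma & \vdash A_2,\Gamma}
\qquad
\infer[(\oplus)]{\vdash A_1\oplus A_2,\Gamma}{\vdash A_i,\Gamma}
\qquad
\infer[(\top)]{\vdash\top,\Gamma}{}
\]
\[
\infer[({?})]{\vdash{?}^sA,\Gamma}{\vdash A,\Gamma}
\qquad
\infer[({!}),\ \Gamma\text{ an $s$-block,}]{\vdash{!}^sA,\Gamma}
 {\vdash A,\Gamma}
\]
and the \emph{structural} rules, for $s\in\Wc$, $s\in\Cc$, and $s\in\Ec$
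respectively, are
\[
\infer[(\WEAK)]{\vdash{?}^sA,\Gamma}{\vdash\Gamma}
\qquad
\infer[(\NCONTR)]{\vdash{?}^sA,\Gamma,\Delta}
 {\vdash{?}^sA,\Gamma,{?}^sA,\Delta}
\qquad
\infer[(\EXC).]{\vdash{?}^sA,\Gamma,\Delta}{\vdash\Gamma,{?}^sA,\Delta}
\]
In a logical or structural rule, $\Gamma$ and $\Delta$ form the
\emph{context}, and the one remaining formula of the conclusion is
\emph{principal}. The calculus $\SCLL+(\CUT)$ also has the rule
\[
\infer[(\CUT).]{\vdash\Gamma,\Delta}{\vdash\Gamma,A^\bot & \vdash A,\Delta}
\]

\section{Cut Elimination in \texorpdfstring{$\SCLL$}{SCLL}}\label{S:cut}

\begin{theorem}\label{Th:cut}
For every subexponential signature $\Sigma$, the calculi $\SCLL+(\CUT)$ and
$\SCLL$ derive the same sequents.
\end{theorem}

The existing proofs for $\SCLL$ and its close relatives compare the last rules
of two derivations, push the cut upwards one rule at a time, and add a device
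for contraction. In \citet{KKNS} and in the non-associative version of
\citet{Blaisdell}, the device is a form of the mix rule of \citet{Gentzen},
with a case analysis of its own. \citet{RoshalPfenning} use a multicut that
substitutes for several occurrences at once, and induct on the formula and both
derivations. The ``deep'' method of \citet{BraunerPaiva}, used by \citet{KKS},
instead traces an exponential cut formula through a whole derivation.
\citet{BauerLaurent} express this step, in the commutative case, as a
substitution lemma for ${?}$-formulae, which is the nearest precedent for
Lemma~\ref{Lm:replace} below. In the last two papers, the other cuts still
require permutations and an induction on the sizes of two derivations.

We state the replacement lemma for an arbitrary formula. Its proof gets no
longer, and it then does the work of all the permutations too. The plan of
treating the two premises of a cut one after the other is that of \citet{Curry}
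and \citet{Belnap82}; \citet{Belnap90} adapted it to exponentials in a display
calculus. Here it runs directly on $\SCLL$, with no display calculus to
translate into and back from. Permutations can also be avoided by the phase
semantic method of \citet{Okada}, but that requires a model, a soundness proof,
and a lemma relating the model to cut-free derivability. We need none of these.

In the rest of this section, $\vdash\Gamma$ asserts derivability in $\SCLL$,
that is, without cut. We write $\vdash\underline{A},\Gamma$ if this sequent is
an instance of $(\AX)$, or has a cut-free derivation ending with a
\emph{logical} rule whose principal formula is the underlined occurrence.

\begin{lemma}\label{Lm:block}
A structural rule that is available for ${?}^sA$ remains admissible when an
$s$-block is written in place of ${?}^sA$.
\end{lemma}

\begin{proof}
By upward closure, the rule is available for each member of the block. For
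weakening and exchange, insert or move the members one at a time. For
contraction, delete the members of the second copy one at a time, each against
its counterpart in the first copy.
\end{proof}

\begin{lemma}[Replacement]\label{Lm:replace}
Let a formula $A$ and a sequence $\Pi$ be such that
\begin{enumerate}
\item[(a)] if $A={?}^sB$, then $\Pi$ is an $s$-block;
\item[(b)] $\vdash\underline{A},\Theta$ implies $\vdash\Pi,\Theta$, for every
$\Theta$.
\end{enumerate}
Then $\vdash A,\Theta$ implies $\vdash\Pi,\Theta$, for every $\Theta$.
\end{lemma}

\begin{proof}
A \emph{variant} of a sequent is obtained by choosing some of its members equal
to $A$ (possibly none) and replacing each with $\Pi$. We show by induction on
derivations that all variants of a derivable sequent are derivable. In $(\AX)$
at most one member equals $A$, and (b) allows us to replace it.

For any other last rule, first make the chosen replacements in the context, in
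the conclusion and the premises alike. The result is an instance of the same
rule. Indeed, only $({!})$ restricts its context, which has to be a $t$-block
for a given $t$; if $A$ occurs there, then $A={?}^sB$ with $s\succeq t$, so
$\Pi$ is a $t$-block by (a) and transitivity. The new premises are variants of
the old ones, hence derivable, and so is the new conclusion.

It remains to replace the principal formula, if it was chosen. If the rule is
logical, apply (b) to the new conclusion. If it is structural, then
$A={?}^sB$. In the new premise, replace also the copies of $A$ on which the
rule acts. This is again a variant of the old premise, hence derivable, and
Lemma~\ref{Lm:block} for the $s$-block $\Pi$ gives the required sequent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:cut}]
We show by induction on the size of $A$ that $\vdash\Gamma,A^\bot$ and
$\vdash A,\Delta$ imply $\vdash\Gamma,\Delta$, for all $\Gamma$ and $\Delta$.
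The cuts of any derivation can then be removed, topmost first. By rotation the
claim is symmetric in $A$ and $A^\bot$, which have the same size, so let $A$ be
negative.

\medskip\noindent
\emph{Step 1: $\vdash\Gamma,\underline{A^\bot}$ and
$\vdash\underline{A},\Delta$ imply $\vdash\Gamma,\Delta$.}
If one of the two sequents is an instance of $(\AX)$, the other is
$\vdash\Gamma,\Delta$. Otherwise both come from logical rules. No such rule
introduces $p$ or $\Z$, so $A$ is neither $\bar p$ nor $\top$, and the two
rules give the following:
\[
\begin{array}{l|l|l}
A & \text{from }\vdash\Gamma,\underline{A^\bot} &
\text{from }\vdash\underline{A},\Delta\\[.5ex]\hline
\rule{0pt}{2.6ex}\bot & \Gamma\text{ is empty} & \vdash\Delta\\
{?}^sE & \vdash\Gamma,E^\bot & \vdash E,\Delta\\
E_1\With E_2 & \vdash\Gamma,E_i^\bot\text{ for some }i &
 \vdash E_i,\Delta\text{ for both }i\\
E\Par F & \vdash\Gamma_1,E^\bot\text{ and }\vdash\Gamma_2,F^\bot,
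 \text{ with }\Gamma=\Gamma_1,\Gamma_2 & \vdash E,F,\Delta
\end{array}
\]
In the first row there is nothing to prove. In the next two, apply the
induction hypothesis to $E$ or $E_i$. In the last, apply it to $E$, obtaining
$\vdash\Gamma_1,F,\Delta$, and then to $F$, obtaining
$\vdash\Gamma_1,\Gamma_2,\Delta$.

\medskip\noindent
\emph{Step 2: $\vdash\Gamma,\underline{A^\bot}$ and $\vdash A,\Delta$ imply
$\vdash\Gamma,\Delta$.}
Apply Lemma~\ref{Lm:replace} to $A$ and $\Pi=\Gamma$. Condition (b) is Step~1.
For (a), let $A={?}^sE$. Then $\vdash\Gamma,\underline{{!}^sE^\bot}$ comes
from $({!})$, or from $(\AX)$ with $\Gamma={?}^sE$. Either way $\Gamma$ is an
$s$-block.

\medskip\noindent
\emph{Step 3: $\vdash\Gamma,A^\bot$ and $\vdash A,\Delta$ imply
$\vdash\Gamma,\Delta$.}
Apply Lemma~\ref{Lm:replace} to $A^\bot$ and $\Pi=\Delta$. Condition (b) is
Step~2, up to rotation, and (a) is vacuous since $A^\bot$ is positive.
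\end{proof}

\section{Embedding of \texorpdfstring{$\SMALC$}{SMALC} into
\texorpdfstring{$\SCLL$}{SCLL}}\label{S:embed}

The translation $C\mapsto\tr{C}$ keeps variables, $\U$, and ${!}^s$, turns
$\cdot$, $\wedge$, $\vee$ into $\otimes$, $\With$, $\oplus$, and sets
\[
\tr{E\BS F}=\ntr{E}\Par\tr{F},\qquad \tr{F\SL E}=\tr{F}\Par\ntr{E}.
\]
For $\Pi=C_1,\ldots,C_k$ put $\ntr{\Pi}=\ntr{C}_k,\ldots,\ntr{C}_1$. The
translation of the sequent $\Pi\to B$ is $\vdash\ntr{\Pi},\tr{B}$.

\begin{theorem}\label{Th:embed}
For a sequent $\Pi\to B$, these four conditions are equivalent:
\begin{enumerate}
\item $\SMALC$ derives it;
\item $\SMALC+(\CUT)$ derives it;
\item $\SCLL+(\CUT)$ derives its translation;
\item $\SCLL$ derives its translation.
\end{enumerate}
In particular, $\SMALC$ admits cut elimination.
\end{theorem}

As in \citet{Schellinx} and \citet{KKNS}, the point is that a cut-free
derivation of a translation consists of translations. The latter paper checks
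this by extending an integer counter of \citet{Pentus}. Classical truth values
are enough. Call formulae $\tr{C}$ \emph{outputs} and formulae $\ntr{C}$
\emph{inputs}.

\begin{lemma}\label{Lm:bool}
No formula is both an input and an output, the translation is injective, and
$\SCLL$ derives no sequent that consists of inputs only.
\end{lemma}

\begin{proof}
Make all $p$, $\U$, $\top$ true and all $\bar p$, $\bot$, $\Z$ false. Read
$\otimes,\With$ as conjunction and $\Par,\oplus$ as disjunction, and ignore
subexponentials. Negation reverses truth values. By induction on $C$, outputs
are true, so inputs are false. All rules are classically sound, so every
derivable sequent has a true member. Finally, $C$ can be read off $\tr{C}$
recursively: only the two divisions share a main connective, and they differ in
which argument of $\Par$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:embed}]
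\fbox{$1\Rightarrow2$} is immediate, and \fbox{$3\Rightarrow4$} is
Theorem~\ref{Th:cut}.

\fbox{$2\Rightarrow3$} Axioms, structural rules, and cut translate into their
namesakes. The logical rules for a formula $C$ translate as follows:
\[
\begin{array}{l|cccccc}
C & E\cdot F & E\BS F,\ F\SL E & E\wedge F & E\vee F & \U & {!}^sE\\\hline
\text{right rule} & (\otimes) & (\Par) & (\With) & (\oplus) & (\U) & ({!})\\
\text{left rule} & (\Par) & (\otimes) & (\oplus) & (\With) & (\bot) & ({?})
\end{array}
\]

\fbox{$4\Rightarrow1$} We use induction on the derivation of
$\vdash\ntr{\Pi},\tr{B}$. If it is an axiom, then $\Pi=B$ by injectivity.
Otherwise it suffices to see that the last inference is the translation of an
inference of $\SMALC$. As $\top$ is neither an input nor an output, the rule is
structural or appears in the table. No output begins with ${?}^s$, and
$\ntr{C}$ does so exactly when $C$ begins with ${!}^s$. Thus structural rules
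act on the antecedent, and the side conditions of the two calculi agree. Every
rule except $(\otimes)$ passes its whole context to each premise, so its
premises are the translations of those of the matching Lambek rule.

For $(\otimes)$ we must check how the context is split. If the principal
formula is $\tr{B}=\tr{E}\otimes\tr{F}$, any split gives translations of
$\Pi_1\to E$ and $\Pi_2\to F$ with $\Pi=\Pi_1,\Pi_2$, as in $(\to\cdot)$.
Otherwise the principal formula comes from a division in $\Pi$. Let
$\Pi=\Gamma_1,F\SL E,\Gamma_2$, so that the conclusion is
\[
\vdash\ntr{\Gamma}_2,\ \tr{E}\otimes\ntr{F},\ \ntr{\Gamma}_1,\ \tr{B}.
\]
By Lemma~\ref{Lm:bool}, the premise that receives $\ntr{F}$ also receives
$\tr{B}$. Hence $\Gamma_2=\Delta,\Gamma_3$, and the premises are
$\vdash\ntr{\Delta},\tr{E}$ and
$\vdash\ntr{\Gamma}_3,\ntr{F},\ntr{\Gamma}_1,\tr{B}$. These translate
$\Delta\to E$ and $\Gamma_1,F,\Gamma_3\to B$, the premises of $(\SL\to)$. The
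case of $E\BS F$ is the mirror image.
\end{proof}

\section{Cut vs.\ Structural Rules}\label{S:struct}

Lemma~\ref{Lm:block} is the only place in Section~\ref{S:cut} where upward
closure and the non-locality of contraction were used. The property it
expresses is also necessary. This is an analogue, for subexponentials, of the
criteria of \citet{CiabattoniTerui} and \citet{Terui}.

A label $s$ and a non-empty tuple $(a_1,\ldots,a_k)$ of natural numbers
determine the rule
\[
\infer[,]{\vdash X,\Gamma_1,\ldots,\Gamma_k}
{\vdash X^{a_1},\Gamma_1,\ldots,X^{a_k},\Gamma_k}
\]
where $X$ is any formula ${?}^sB$ and $X^a$ stands for $a$ copies of $X$.
Weakening, non-local contraction, and exchange are given by $(0)$, $(1,1)$, and
$(0,1)$. In the \emph{block form} of the rule, $X$ is any $s$-block.

\begin{theorem}\label{Th:criterion}
Replace the structural rules of $\SCLL$ with any set of rules of this shape.
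The resulting calculus admits cut elimination if and only if the block form of
each of these rules is admissible in its cut-free version.
\end{theorem}

\begin{proof}
For ``if,'' the proof of Theorem~\ref{Th:cut} applies word for word, with the
hypothesis in place of Lemma~\ref{Lm:block}.

For ``only if,'' suppose that the premise of a block form is derivable for an
$s$-block $\Pi=C_1,\ldots,C_n$. If $n=0$, it coincides with the conclusion.
Otherwise let $B=C_1\Par\cdots\Par C_n$. Turn each copy of $\Pi$ in the premise
into ${?}^sB$ by $(\Par)$ and $({?})$, and apply the rule to get
$\vdash{?}^sB,\Gamma_1,\ldots,\Gamma_k$. Axioms and $(\otimes)$ give
$\vdash\Pi,B^\bot$, and then $({!})$ gives $\vdash\Pi,{!}^sB^\bot$. One cut,
which can be eliminated, yields $\vdash\Pi,\Gamma_1,\ldots,\Gamma_k$.
\end{proof}

Local contraction is the tuple $(2)$. Its block form passes from $\Pi,\Pi$ to
$\Pi$, where the formulae to be merged need not be neighbours. This is the
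source of the failure of cut elimination that \citet{KKNS} found for that rule.

\section{Undecidability of \texorpdfstring{$\SLC$}{SLC}}\label{S:undec}

\begin{theorem}\label{Th:undec}
Let $\Cc\ne\varnothing$. Then derivability is undecidable in each of $\SLC$,
$\SLC^{\U}$, $\SMALC$, and $\SCLL$.
\end{theorem}

Like \citet{LMSS} and \citet{KKNS}, we store rewriting rules under a
subexponential. Since weakening may be absent, the latter paper disposes of the
stored rules by means of $\U$, and afterwards removes $\U$ by a further
translation. We simply repeat the stored rules in the succedent. To get back
from derivations to rewriting we evaluate in a model, an idea of
\citet{Lafont}, and interpret ${!}$ as in the trivial phase semantics of
\citet{LWG}. This takes the place of two auxiliary calculi and a normalisation
of cuts.

For a set $P$ of pairs of words over an alphabet $\Af$, write
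$\gamma\equiv\delta$ if $\delta$ is obtained from $\gamma$ by finitely many
steps $\eta\alpha\theta\Rightarrow\eta\beta\theta$ with
$\langle\alpha,\beta\rangle\in P$. If $P$ is symmetric, this is a congruence on
$\Af^*$. We use the undecidability of the word problem for semigroups.

\begin{theorem}[\citealp{Markov,Post}]\label{Th:MP}
There are a finite alphabet $\Af$ and a finite symmetric set
$P=\{\langle\alpha_i,\beta_i\rangle\mid1\le i\le n\}$ of pairs of non-empty
words such that $\equiv$ is undecidable on non-empty words.
\end{theorem}

Fix such a $P$ and a label $s\in\Cc$. Regard letters as variables and words as
sequences of variables. For a non-empty sequence $\Gamma$, let $\Gamma^\bullet$
be the product of its members. Put
\[
B_i=\alpha_i^\bullet\SL\beta_i^\bullet,\qquad
\Phi={!}^sB_1,\ldots,{!}^sB_n.
\]

\begin{lemma}\label{Lm:encode}
Let $\gamma,\delta$ be non-empty words and $G=(\Phi,\gamma)^\bullet$. These
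conditions are equivalent:
\begin{enumerate}
\item $\gamma\equiv\delta$;
\item $\SLC$ derives $\Phi,\delta\to G$;
\item $\SMALC$ derives $\Phi,\delta\to G$.
\end{enumerate}
\end{lemma}

\begin{proof}
\fbox{$1\Rightarrow2$} We use induction on the number of rewriting steps.
Axioms and $(\to\cdot)$ give every sequent $\Gamma\to\Gamma^\bullet$, and in
particular $\Phi,\gamma\to G$. One step is simulated thus:
\[
\infer[({!}\to),\ (\NCONTR).]{\Phi,\eta,\beta_i,\theta\to G}
{\infer[(\SL\to)]{\Phi,\eta,B_i,\beta_i,\theta\to G}
 {\beta_i\to\beta_i^\bullet &
  \infer[(\cdot\to)\text{ repeatedly}]{\Phi,\eta,\alpha_i^\bullet,\theta\to G}
  {\Phi,\eta,\alpha_i,\theta\to G}}}
\]

\fbox{$2\Rightarrow3$} is immediate.

\fbox{$3\Rightarrow1$} Let $M$ be the monoid $\Af^*/{\equiv}$, with unit $e$.
Assign to each formula a subset of $M$. Put $w(a)=\{[a]\}$ for letters $a$, and
$w(p)=\varnothing$ for other variables. Interpret $\cdot$, $\wedge$, $\vee$ as
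elementwise product, intersection, and union, and let
\begin{align*}
w(A\BS B)&=\{m\mid w(A)\,m\subseteq w(B)\}, & w(\U)&=\{e\},\\
w(B\SL A)&=\{m\mid m\,w(A)\subseteq w(B)\}, & w({!}^tA)&=w(A)\cap\{e\}.
\end{align*}
The value of a sequence is the product of the values of its members, the empty
product being $\{e\}$.

We claim that $w(\Pi)\subseteq w(C)$ whenever $\Pi\to C$ is derivable. Axioms
satisfy this. The rules without subexponentials preserve it, because the
product of subsets is associative, has unit $\{e\}$, distributes over unions,
and has the divisions as residuals. For $({!}\to)$, use
$w({!}^tA)\subseteq w(A)$. In $(\to{!})$, the value of the antecedent is
contained in $\{e\}$. In a structural rule acting on ${!}^tA$, either
$w({!}^tA)=\{e\}$ and both antecedents have the same value, or
$w({!}^tA)=\varnothing$ and the antecedent of the conclusion has value
$\varnothing$. This proves the claim.

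Since $\alpha_i\equiv\beta_i$, we have $e\in w(B_i)$ for all $i$, so
$w(\Phi)=\{e\}$. For $\Phi,\delta\to G$ the claim therefore reads
$\{[\delta]\}\subseteq\{[\gamma]\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:undec}]
Lemma~\ref{Lm:encode} reduces the problem of Theorem~\ref{Th:MP} to
derivability in $\SLC$, in $\SMALC$, and in $\SLC^{\U}$, which lies between
them. Theorem~\ref{Th:embed} carries the result over to $\SCLL$.
\end{proof}

\section{Conclusions and Future Work}\label{S:concl}

Cut elimination for $\SCLL$ rests on two facts. The logical rules for dual
connectives match, which is the table in Step~1. The context of a rule
introducing ${!}^s$ can stand in for a ${?}^s$-formula, both in side conditions
and in structural rules. One replacement lemma joins these facts, and
Theorem~\ref{Th:criterion} shows that the requirement on structural rules
cannot be weakened. The embedding and undecidability theorems each need only
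one elementary model in addition.

We have not revisited the NP and PSPACE bounds that \citet{KKNS} deduce from
cut elimination when $\Cc=\varnothing$. It would be worth checking whether
Lemma~\ref{Lm:replace} gives equally short proofs for the non-associative
systems of \citet{Blaisdell} and the ordered adjoint logic of
\citet{RoshalPfenning}.

\end{document}
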